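\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rank}{rank}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cW}{\mathcal W}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fS}{\mathfrak S}

\title[Multiplicities of $p$-adic symmetric pairs]
{Bounding multiplicities of $p$-adic symmetric pairs by counting square roots}
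\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dagan proved that, in large residue characteristic, the multiplicities of a
$p$-adic symmetric space are bounded in terms of the rank of the group and the
residue degree of the field. We give a simpler proof, which also shows that the
bound can be taken to depend on the rank alone.

We keep the classification of tame supercuspidal representations and a
vanishing theorem of Hakim and Murnaghan. The cohomological estimates of the
original proof, and the theorem of Aizenbud and Avni on which it rests, are
replaced by one elementary inequality for characters of finite groups.
Neither character sheaves nor the Larsen--Pink theorem is needed.
\end{abstract}

\maketitle

\section{Introduction}

We give a new proof of the two main theorems of \cite{Dag}, in the following
sharper form.

\begin{introtheorem}[see Theorem~\ref{thm:global}]\label{A}
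Let $\mathbf G$ be a connected reductive group over a number field $k$, with a
rational involution $\theta$. At every finite place $v$ of residue
characteristic greater than $\rank(\mathbf G)+1$, the multiplicities of
irreducible smooth representations in
$C^\infty\big(\mathbf G(k_v)/\mathbf G(k_v)^\theta\big)$ are bounded by a
constant depending only on the absolute rank $\rank(\mathbf G)$.
\end{introtheorem}

This is a special case of a local statement that is uniform in the field.

\begin{introtheorem}[see Theorem~\ref{thm:local}]\label{B}
Let $F$ be a $p$-adic field and $\mathbf G$ a connected reductive $F$-group
with $p>\rank(\mathbf G)+1$. Let $H\subseteq G=\mathbf G(F)$ be the fixed group
of a rational involution, and $\chi$ an unramified character of $H$. Then every
irreducible smooth representation $\rho$ of $G$ satisfies
\[
  \dim\Hom_G\big(\rho,C^\infty(G/H,\chi)\big)<C,
\]
with $C$ depending only on $\rank(\mathbf G)$.
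\end{introtheorem}

In \cite{Dag} the constants also depend on $[k:\mathbb Q]$ and on the residue
degree of $F$, respectively. The local theorem there assumes that $\mathbf G$
is tamely ramified, which is automatic for these $p$ (see \S\ref{ss:tame}).

Our main tool is the following bound, whose proof uses only classical character
theory.

\begin{introtheorem}[see \S\ref{ss:compact}]\label{C}
Let $F$ be a $p$-adic field with $p$ odd, $E\subseteq\GL_n(F)$ a compact
subgroup, and $\pi$ an irreducible smooth representation of $E$. Then
\[
  \sum_t\dim\pi^{Z_E(t)}\le b(n):=4^{n^2}(n!)^2,
\]
where $t$ runs over the conjugacy classes of $E$ with $t^2=1$, and $Z_E(t)$ is
the centralizer.
\end{introtheorem}

\subsection{Background and motivation}

Multiplicities of $p$-adic symmetric spaces are finite \cite{Del}, and Aizenbud
and Avni conjecture that they are uniformly bounded, even for spherical spaces
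\cite[Conjecture C]{AA24}. The progress leading to Theorem~\ref{B} came in
three stages.
\begin{itemize}
\item For reductive groups over finite fields, the bound was proved in
  \cite{AA19,She} using Lusztig's character sheaves.
\item For symmetric pairs of compact $p$-adic groups, it was proved in
  \cite[Corollary B]{AA24}. The proof reduces to a twisted form of the previous
  case. It uses the Larsen--Pink theorem \cite{LP}, Clifford theory, and
  estimates for $H^1$ and $H^2$.
\item For reductive $p$-adic groups, Dagan \cite{Dag} reduced the problem to
  the compact case using \cite{Off,HM,Fin}. He bounded the number of terms in
  the reduction by further estimates in group cohomology and Galois cohomology.
\end{itemize}
Theorem~\ref{C} takes the place of the first two stages and of the estimates in
the third. Each term of its sum is a multiplicity for a compact symmetric pair.
For trivial $\pi$, the sum counts classes of involutions, and this controls the
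double cosets. We use no result of \cite{AA19,AA24,She,LP,Dag}.

\subsection{Overview of the method}

The reduction to compact groups follows the outline of \cite{Dag}. We apply
Mackey theory first to parabolic induction, as in \cite{Off}, and then to
compact induction. The only deep input is Theorem~\ref{thm:types}, due to Yu,
Fintzen, and Hakim--Murnaghan. It is also used in \cite{Dag}, and it contains
no bound on multiplicities. We regard $G/H$ as the conjugacy class of $\theta$
in $G\rtimes\langle\theta\rangle$, so that Mackey's sums become sums over
classes of involutions.

Theorem~\ref{C} quickly reduces to a finite group $\Gamma$. If $\xi$ is the
character of $\pi$, the quantity to be bounded is
\[
  \frac1{|\Gamma|}\sum_{g\in\Gamma}\xi(g)\cdot\#\{t: t^2=1,\ tg=gt\}.
\]
If the second factor were the number of square roots of $g$, this would be the
Frobenius--Schur indicator of $\xi$, which is $0$ or $\pm1$. The two counts do
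agree when $g$ has odd order. We cut $\Gamma$ into boundedly many pieces, up to
conjugacy, on each of which they agree after passing to a centralizer and
translating by a central element. The characteristic function of each piece is
an average of bounded virtual characters, with bounded weights. An integrality
argument then bounds the contribution of the piece.

The link between involutions and indicators at elements of odd order is known
from the work of Robinson \cite{Rob} and Murray \cite{Mur}. The virtual
characters are Brauer lifts, as in Green \cite{Gre}. The integrality argument
is modelled on Weyl's proof of his character formula: one multiplies a
character by a denominator, and a bound on the $L^2$-norm then controls the
integer Fourier coefficients.

\subsection{Possible extensions}

Outside Theorem~\ref{thm:types}, we only need $p$ to be odd. So Theorem~\ref{B}
extends to smaller odd primes whenever the conclusion of
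Proposition~\ref{prop:cusp} is available for all Levi subgroups. We do not
treat ramified characters $\chi$. Nor do we recover \cite[Theorem A]{AA24},
which allows an arbitrary normal $p$-subgroup, since our argument uses
eigenspaces in a faithful representation.

\subsection{Structure of the paper}
\begin{itemize}
\item \S\ref{s:prelim} sets up notation and states the results that we quote.
\item \S\ref{s:mackey} contains the two applications of Mackey theory.
\item \S\ref{s:count} proves Theorem~\ref{C} and two consequences. It does not
  depend on \S\ref{s:mackey}.
\item \S\ref{s:main} deduces Theorems~\ref{A} and~\ref{B}.
\end{itemize}

\section{Preliminaries and Notation}\label{s:prelim}

\subsection{Reductive groups and symmetric spaces}\label{ss:notation}

Fix a positive integer $r$. Representations are complex and smooth unless we
say otherwise.
\begin{enumerate}
\item $F$ is a finite extension of $\mathbb Q_p$ with $p$ odd. Its ring of
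  integers is $\cO_F$ and its residue field is $\ff$.
\item $\mathbf G$ is a connected reductive $F$-group of absolute rank at most
  $r$, and $G=\mathbf G(F)$ has center $Z$. We fix an $F$-automorphism $\theta$
  of $\mathbf G$ with $\theta^2=1$ and put $H=G^\theta$.
\item A character is \emph{unramified} if it is trivial on all compact
  subgroups. We fix an unramified character $\chi$ of $H$ and put
  $C^\infty(G/H,\chi)=\Ind_H^G\chi$. By Frobenius reciprocity,
  $\Hom_G(\rho,C^\infty(G/H,\chi))=\Hom_H(\rho,\chi)$.
\item For a subset $Y$ of a group, $\Omega(Y)=\{t\in Y:t^2=1\}$. If a subgroup
  $Q$ normalizes $Y$, then $[Y/Q]$ is a set of representatives for the
  $Q$-conjugacy classes in $Y$. For a representation $\pi$ of $Q$, the space
  $\Map_Q(Y,\pi)$ of all equivariant maps satisfies
  \begin{equation}\label{eq:map}
    \dim\Map_Q(Y,\pi)=\sum_{t\in[Y/Q]}\dim\pi^{Z_Q(t)}.
  \end{equation}
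\item $\widetilde G=G\sqcup G\theta$ is the semidirect product of $G$ with a
  group of order two acting by $\theta$. Each $t\in\Omega(G\theta)$ acts on
  $\mathbf G$ by conjugation, with fixed group $G^t$ in $G$. We identify $G/H$
  with
  \[
    X=\{g\theta g^{-1}:g\in G\}\subseteq\Omega(G\theta).
  \]
  Thus $[X/Q]$ indexes $Q\backslash G/H$ for any subgroup $Q\subseteq G$. For
  $t=g\theta g^{-1}$, the formula $\chi_t(x)=\chi(g^{-1}xg)$ defines an
  unramified character of $G^t$.
\item $G^1$ is the common kernel of the absolute values of the $F$-rational
  characters of $\mathbf G$. It is open, $Z\cap G^1$ is compact, and $G/G^1$ is
  a lattice of rank at most $r$. A \emph{compact-mod-center subgroup} is an
  open subgroup $K\supseteq Z$ with $K/Z$ compact. For such $K$, the group
  $K^1=K\cap G^1$ is compact.
\item $P_0$ is a minimal parabolic subgroup, $S\subseteq P_0$ is a maximal
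  split torus, and $M_0=Z_G(S)$. The group $M_0$ is compact modulo its center.
  A parabolic subgroup $P=MU$ is \emph{standard} if $P\supseteq P_0$ and
  $M\supseteq M_0$. Normalized induction from $P$ is denoted $i_P^G$.
\end{enumerate}

For every rational involution, $P_0$ contains a maximal split torus that is
stable under it \cite[Lemma 2.4]{HW}. The maximal split tori of $P_0$ are
$P_0$-conjugate, so
\begin{equation}\label{eq:HW}
  \text{every $t\in X$ has a $P_0$-conjugate that normalizes $S$.}
\end{equation}

\begin{lemma}\label{lem:constants}
There are positive integers $n_r,c_r,w_r$, depending only on $r$, such that
\begin{itemize}
\item $\widetilde G$ embeds continuously in $\GL_{n_r}(F')$ for some finite
  extension $F'/F$;
\item $g^{c_r}\in ZG^1$ for all $g\in G$;
\item $[N_G(S):M_0]\le w_r$.
\end{itemize}
\end{lemma}

\begin{proof}
Over $\overline F\cong\bC$ there are finitely many connected reductive groups
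of rank at most $r$, up to isomorphism. Hence $\mathbf G$ has a faithful
algebraic representation of bounded dimension over some $F'$. Inducing it from
$G$ to $\widetilde G$ gives the first claim.

Let $c_r$ be a common multiple of the orders of the centers of the derived
groups in this finite list. Over $\overline F$, write $g=zh$ with $z$ central
and $h$ in the derived group. The factors are unique up to the center of the
derived group, so $z^{c_r}$ and $h^{c_r}$ are Galois invariant. They lie in $Z$
and $G^1$, respectively.

Finally, $N_G(S)/M_0$ is a subquotient of the absolute Weyl group.
\end{proof}

\subsection{Characters of finite groups}\label{ss:characters}

A \emph{virtual character} is an integer combination of irreducible characters.
We use four textbook facts.
\begin{itemize}
\item (Frobenius--Schur) An irreducible character $\eta$ of a finite group $L$
  satisfies $|L|^{-1}\sum_{x\in L}\eta(x^2)\in\{0,\pm1\}$
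  \cite[Theorem 4.5]{Isa}.
\item (Brauer) A class function is a virtual character if its restriction to
  each nilpotent subgroup is one \cite[Theorem 8.4]{Isa}.
\item A representation of a finite $2$-group over $\overline{\mathbb F}_p$,
  with $p$ odd, lifts to characteristic zero. In particular its Brauer
  character is an ordinary character \cite[\S15.5]{Ser}.
\item Such a representation is given by monomial matrices in a suitable basis
  \cite[\S8.5 and \S15.5]{Ser}.
\end{itemize}

\begin{lemma}\label{lem:FS}
If $f$ is a virtual character of a finite group $L$ and $s\in L$ is central,
then
\[
  \Big|\sum_{x\in L}f(sx^2)\Big|\le\sum_{g\in L}|f(g)|^2 .
\]
\end{lemma}

\begin{proof}
Write $f=\sum a_\eta\eta$ with $\eta$ irreducible and $a_\eta\in\bZ$. In each
irreducible representation, $s$ acts by a root of unity. By the
Frobenius--Schur theorem, the left side is therefore at most
$|L|\sum|a_\eta|$. The right side equals $|L|\sum a_\eta^2$, and
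$|a_\eta|\le a_\eta^2$.
\end{proof}

\subsection{Tame supercuspidal representations}\label{ss:tame}

A generic cuspidal datum $\Psi$, in the sense of Yu \cite{Yu} (see
\cite[\S3]{HM}), determines a point $y$ of the reduced building of $G$, a
compact-mod-center subgroup $J$ fixing $y$, and a finite-dimensional
representation $\kappa$ of $J$. Twisting the depth-zero component of $\Psi$ by
a character $\omega$ of $G/G^1$ gives another such datum, with associated
triple $(y,J,\kappa\otimes\omega)$.

\begin{theorem}\label{thm:types}
Assume that $p>r+1$.
\begin{enumerate}
\item[(a)] {\rm(\cite[Theorem 8.1]{Fin})} Every irreducible supercuspidal
  representation of $G$ is isomorphic to $\ind_J^G\kappa$ for some $\Psi$.
\item[(b)] {\rm(\cite[Propositions 5.7 and 5.20]{HM})} For every $\Psi$ and
  every rational involution $t$ of $\mathbf G$, if
  $\Hom_{J\cap G^t}(\kappa,1)\ne0$, then $t$ fixes $y$.
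\end{enumerate}
\end{theorem}

Let us check the hypotheses of these references. Part (a) requires that
$\mathbf G$ split over a tame extension and that $p$ not divide the order of
the absolute Weyl group. The Weyl group and the Galois group of the splitting
field of a maximal $F$-torus both embed in $\GL_r(\bZ)$. That group has no
element of order $p$, because the $p$-th cyclotomic polynomial has degree
$p-1>r$. So both conditions hold.

Part (b) is proved under Hypothesis $C(\vec{\mathbf G})$ of \cite[\S2.6]{HM}.
By \cite[\S3.5]{Kal}, this holds when the fundamental group of the derived
group of $\mathbf G$ has order prime to $p$. The prime factors of that order
are at most $r+1$.

\section{Mackey's Decompositions}\label{s:mackey}

\subsection{Parabolic induction}

The following inequality is due to Offen. We include the short proof.

\begin{proposition}[{cf.\ \cite[Proposition 4.1 and Corollary 5.2]{Off}}]
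\label{prop:parabolic}
Let $P=MU$ be a standard parabolic subgroup and $\sigma$ an irreducible
supercuspidal representation of $M$. There are
\begin{itemize}
\item a set $\cW\subseteq X$ of at most $|P\backslash G/H|$ involutions
  normalizing $M$;
\item an unramified character $\chi'_t$ of $M^t$ for each $t\in\cW$;
\end{itemize}
such that
\[
  \dim\Hom_H(i_P^G\sigma,\chi)\le\sum_{t\in\cW}\dim\Hom_{M^t}(\sigma,\chi'_t).
\]
\end{proposition}

\begin{proof}
The set $P\backslash G/H$ is finite (see Corollary~\ref{cor:PH}). Filter
$i_P^G\sigma$ by these double cosets and apply Frobenius reciprocity for
compact induction to each graded piece \cite[1.5, 2.29]{BZ}. This gives
\[
  \dim\Hom_H(i_P^G\sigma,\chi)\le
  \sum_{t\in[X/P]}\dim\Hom_{P\cap G^t}(\sigma,\chi'_t),
\]
where $P$ acts on $\sigma$ through $M$. The character $\chi'_t$ is $\chi_t$
times a positive character coming from modulus factors, so it is unramified.

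By \eqref{eq:HW}, we may choose each $t$ to normalize $S$. Then $M\cap t(P)$ is
a parabolic subgroup of $M$, with unipotent radical $U'=M\cap t(U)$. Let
$Y\in\Lie U'$. Then $t(Y)\in\Lie U$, so $Y+t(Y)$ is a $t$-fixed element of the
Lie algebra of the unipotent group $U'U$. Its exponential lies in a compact
subgroup of $P\cap G^t$ and projects to $\exp Y\in M$. Hence every element of
$\Hom_{P\cap G^t}(\sigma,\chi'_t)$ is $U'$-invariant.

As $\sigma$ is supercuspidal, this space vanishes unless $U'=1$. In that case
$M\subseteq t(M)$, because the roots of $S$ in $M$ are closed under negation.
Thus $t(M)=M$, and the space is contained in $\Hom_{M^t}(\sigma,\chi'_t)$.
\end{proof}

\subsection{Induction from compact-mod-center subgroups}

\begin{proposition}\label{prop:cusp}
Assume that $p>r+1$, and let $\rho$ be an irreducible supercuspidal
representation of $G$ with $\Hom_H(\rho,\chi)\ne0$. There are
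\begin{itemize}
\item a compact-mod-center subgroup $K$, normalized by some $t_0\in X$;
\item a finite-dimensional irreducible representation $\pi$ of $K$;
\end{itemize}
such that
\[
  \dim\Hom_H(\rho,\chi)\le\sum_{t\in[\Omega(Kt_0)/K]}\dim\pi^{K^1\cap G^t}.
\]
\end{proposition}

\begin{proof}
Write $\rho=\ind_J^G\kappa$ as in Theorem~\ref{thm:types}(a). Let $K$ be the
stabilizer of $y$ in $G$, and put $\pi=\ind_J^K\kappa$. Then
$\rho=\ind_K^G\pi$, so $\pi$ is irreducible. Mackey's formula reads
\[
  \Hom_H(\rho,\chi)\cong\prod_{t\in[X/K]}\Hom_{K\cap G^t}(\pi,\chi_t).
\]
Since $K^1\cap G^t$ is compact and $\chi_t$ is unramified, the factor at $t$
has dimension at most $\dim\pi^{K^1\cap G^t}$.

Suppose this factor is nonzero. By Mackey's formula for $\ind_J^K\kappa$, we
may replace $t$ by a $K$-conjugate so that
$\Hom_{J\cap G^t}(\kappa,\chi_t)\ne0$. The character $\chi_t$ is trivial on the
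compact group $J\cap G^t\cap G^1$. So on $J\cap G^t$ it agrees with a character
$\omega$ of $G/G^1$. Theorem~\ref{thm:types}(b), applied to
$\kappa\otimes\omega^{-1}$, shows that $t$ fixes $y$. The elements of $G\theta$
that fix $y$ normalize $K$ and form a single coset of $K$. Hence all $t$ with a
nonzero factor lie in $\Omega(Kt_0)$, where $t_0$ is any one of them.
\end{proof}

\section{Involution Counts}\label{s:count}

\subsection{Finite groups}\label{ss:finite}

This subsection is the core of the paper.

\begin{proposition}\label{prop:finite}
Let $R=\cO_F/p^m\cO_F$ with $m\ge1$. For every subgroup
$\Gamma\subseteq\GL_n(R)$ and every irreducible representation $\pi$ of
$\Gamma$,
\[
  \dim\Map_\Gamma(\Omega(\Gamma),\pi)\le b(n).
\]
\end{proposition}

The proof needs some notation and two lemmas. A \emph{$2$-element} is an
element whose order is a power of $2$. Each $g\in\Gamma$ is uniquely a product
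of a $2$-element $g_2$ and an element of odd order commuting with it. Both
factors are powers of $g$.

Let $N$ be the largest order of a $2$-element of $\Gamma$. After enlarging $F$,
we may assume that it contains all $N$-th roots of unity. They form a group
$\mu$, which embeds in $R^\times$ and in $\ff^\times$. We also fix an embedding
$\mu\subseteq\bC^\times$. Since $R$ is local and $2\in R^\times$, the usual
idempotents split $R^n$ into free joint eigenspaces for any abelian
$2$-subgroup of $\Gamma$. Such a subgroup is therefore diagonalizable, with
eigenvalues in $\mu$.

For a $2$-element $s\in\Gamma$, let $D(s)$ be the set of its nonzero
eigenspaces, and put
\begin{align*}
  L_s&=\{g\in\Gamma: gV=V\text{ for all }V\in D(s)\}=Z_\Gamma(s),\\
  A_s&=\{a\in\Gamma: a\text{ acts on each }V\in D(s)
        \text{ by a scalar in }\mu\}.
\end{align*}
These groups depend only on $D(s)$. The group $A_s$ contains $s$ and is central
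in $L_s$. It embeds in $\mu^n$, so its subgroup of squares $A_s^2$ has index at
most $2^n$. Define the \emph{cell} of $s$ to be
\[
  \cC_s=\{u\in sA_s^2: D(u)=D(s)\}.
\]
The cells partition the set of $2$-elements, and $\Gamma$ permutes them by
conjugation.

\begin{lemma}\label{lem:few}
There are at most $2^{n^2+n}\,n!$ conjugacy classes of cells.
\end{lemma}

\begin{proof}
Let $Q$ be a Sylow $2$-subgroup of $\Gamma$. The kernel of
$\GL_n(R)\to\GL_n(\ff)$ is a $p$-group, so $Q$ embeds in $\GL_n(\ff)$. Over
$\overline\ff$ it becomes a group of monomial matrices. The diagonal ones form
an abelian normal subgroup $B$ with at most $n$ generators. The index $e=[Q:B]$
is a power of $2$ dividing $n!$, so $e\le2^{n-1}$. The subgroup $B^e$ of $e$-th
powers then satisfies $[Q:B^e]\le e^{n+1}\le2^{n^2}$.

Let $q\in Q$ and $d\in B$. As $q^e\in B$, the element
$d'=\prod_{i=0}^{e-1}q^idq^{-i}$ commutes with $q$. It is congruent to $d^e$
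modulo the subgroup $\{q^{-1}aqa^{-1}:a\in B\}$. Writing
$d^e=q^{-1}aqa^{-1}d'$, we get
\[
  qd^e=a(qd')a^{-1}.
\]
So every element of the coset $qB^e$ is conjugate into the abelian group
$\langle q\rangle Z_B(q)$. By Sylow's theorem, there is thus a list of at most
$2^{n^2}$ abelian $2$-subgroups such that every $2$-element of $\Gamma$ is
conjugate into one of them.

Diagonalize one of these subgroups. For an element $u$ of it, $D(u)$ is
determined by a partition of the basis, so there are at most $n!$ possibilities
for $D(u)$. Each possibility accounts for at most $2^n$ cells.
\end{proof}

Let $\xi$ be the character of $\pi$, and let $\psi(g)$ be the number of
elements of $\Omega(\Gamma)$ that commute with $g$.

\begin{lemma}\label{lem:cell}
For every $2$-element $s\in\Gamma$,
\[
  \Big|\sum_{g\in\Gamma,\ g_2\in\cC_s}\xi(g)\psi(g)\Big|
  \le 2^{n^2-n}\,n!\,|L_s|.
\]
\end{lemma}

\begin{proof}
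Write $L,A,\cC$ for $L_s,A_s,\cC_s$, and let $\Sigma$ be the sum in question.
If $g_2\in\cC$, then $g\in Z_\Gamma(g_2)=L$. Let $\delta$ be the characteristic
function of $\{g\in L:g_2\in\cC\}$.

\smallskip
\textbf{Step 1: From involutions to square roots.}
Suppose $g_2\in\cC$. Write $g=sa^2z^2$, where $a\in A$, $g_2=sa^2$, and $z$ is
a power of $g$ of odd order. Then $Z_\Gamma(g)=Z_L(z)$. We claim that
$t\mapsto azt$ is a bijection
\[
  \Omega(Z_L(z))\longrightarrow\{x\in L:sx^2=g\}.
\]
It is well defined and injective. If $sx^2=g$, then $(a^{-1}x)^2=z^2$ has odd
order. So the odd part of $a^{-1}x$ is $z$, and its $2$-part lies in
$\Omega(Z_L(z))$. This proves the claim. The left side has $\psi(g)$ elements,
and therefore
\begin{equation}\label{eq:squares}
  \Sigma=\sum_{x\in L}(\delta\xi)(sx^2).
\end{equation}

\textbf{Step 2: Writing $\delta$ in terms of virtual characters.}
Let $D(s)=\{V_1,\dots,V_\ell\}$. Divide $\{1,\dots,n\}$ into $\ell$ blocks whose
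sizes are the ranks of the $V_i$, and let $\fS$ be the group of permutations
that preserve each block. For $g\in L$, let $\tau(g)\in\mu^n$ list the
eigenvalues of $g_2$, with those on $V_i$ in the $i$-th block. It is well
defined up to $\fS$. Through $\tau$, we identify $A$ with a subgroup of $\mu^n$
that is fixed pointwise by $\fS$.

Let $\Phi$ be the set of pairs $i<j$ lying in different blocks. Call
$\tau\in\mu^n$ \emph{regular} if $\tau_i\ne\tau_j$ for all $(i,j)\in\Phi$, and
put $L_{\rm reg}=\{g\in L:\tau(g)\text{ is regular}\}$. Since $g_2$ is
diagonalizable on each $V_i$, we have $g_2\in\cC$ exactly when $\tau(g)$ is a
regular element of $sA^2$.

For a character $\omega$ of $\mu^n/A^2$ and $\nu\in(\bZ/N)^\Phi$, define
\[
  \beta_{\omega,\nu}(\tau)=\omega(\tau)\prod_{(i,j)\in\Phi}
     \big(1-(\tau_i/\tau_j)^{\nu_{ij}}\big)\in\bC,
  \qquad
  \alpha_{\omega,\nu}(g)=\sum_{w\in\fS}\beta_{\omega,\nu}\big(w\,\tau(g)\big).
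\]
The average of $\omega(s)^{-1}\omega(\tau)$ over $\omega$ is $1$ on $sA^2$ and
$0$ elsewhere. The average of $1-(\tau_i/\tau_j)^{\nu_{ij}}$ over $\nu_{ij}$ is
$1$ if $\tau_i\ne\tau_j$ and $0$ otherwise. Writing $\mathbb E$ for the average
over all $(\omega,\nu)$, we obtain
\begin{equation}\label{eq:average}
  \delta=\frac1{|\fS|}\,\mathbb E\big[\omega(s)^{-1}\alpha_{\omega,\nu}\big].
\end{equation}
Each $\alpha_{\omega,\nu}$ vanishes outside $L_{\rm reg}$ and satisfies
$|\alpha_{\omega,\nu}|^2\le2^{n^2-n}|\fS|^2$.

Each $\alpha_{\omega,\nu}$ is also a virtual character of $L$. Indeed,
characters of $\mu^n$ are monomials, so $\alpha_{\omega,\nu}(g)$ is an
$\fS$-invariant integer polynomial in $\tau(g)$. It is thus an integer
polynomial in the elementary symmetric functions of the blocks. Each of these
has the form $g\mapsto\varphi(g_2)$, where $\varphi$ is the Brauer character of
an exterior power of some $V_i\otimes_R\ff$. On a nilpotent subgroup of $L$,
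the map $g\mapsto g_2$ is a homomorphism onto a $2$-group, and on that group
$\varphi$ is an ordinary character. By Brauer's theorem,
$g\mapsto\varphi(g_2)$ is a virtual character.

\smallskip
\textbf{Step 3: The norm of $\xi$ on $L_{\rm reg}$.}
Fix $g\in\Gamma$ and an eigenbasis of $g_2$. A coset $hL$ is determined by the
tuple $(hV_1,\dots,hV_\ell)$. If $h^{-1}gh\in L_{\rm reg}$, then each $hV_i$ is
a sum of full eigenspaces of $g_2$, so it is spanned by a subset of the basis.
Hence $h^{-1}gh\in L_{\rm reg}$ for at most $n!/|\fS|$ cosets $hL$. Summing
$|\xi(g)|^2$ over all such pairs $(g,hL)$ and using the irreducibility of
$\pi$, we get
\begin{equation}\label{eq:norm}
  [\Gamma:L]\sum_{g\in L_{\rm reg}}|\xi(g)|^2
  \le\frac{n!}{|\fS|}\sum_{g\in\Gamma}|\xi(g)|^2=\frac{n!}{|\fS|}\,|\Gamma|.
\end{equation}

\textbf{Step 4: Conclusion.}
Substitute \eqref{eq:average} into \eqref{eq:squares}, apply
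Lemma~\ref{lem:FS} to the virtual characters $\alpha_{\omega,\nu}\cdot\xi|_L$,
and use \eqref{eq:norm}:
\[
  |\Sigma|
  \le\frac1{|\fS|}\,\mathbb E\sum_{g\in L}|\alpha_{\omega,\nu}(g)\xi(g)|^2
  \le2^{n^2-n}|\fS|\sum_{g\in L_{\rm reg}}|\xi(g)|^2
  \le2^{n^2-n}\,n!\,|L|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
The function $\psi$ is the permutation character of $\Gamma$ on
$\Omega(\Gamma)$, so
\[
  \dim\Map_\Gamma(\Omega(\Gamma),\pi)
  =\frac1{|\Gamma|}\sum_{\text{cells }\cC}\ \sum_{g:\,g_2\in\cC}\xi(g)\psi(g).
\]
The cell $\cC_s$ is centralized by $L_s$, so it has at most $[\Gamma:L_s]$
conjugates. By Lemma~\ref{lem:cell}, each conjugacy class of cells contributes
at most $2^{n^2-n}n!$ in absolute value. By Lemma~\ref{lem:few}, the total is
at most $2^{2n^2}(n!)^2=b(n)$.
\end{proof}

\subsection{Compact groups}\label{ss:compact}

\begin{proof}[Proof of Theorem~\ref{C}]
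By \eqref{eq:map}, we must bound $\dim\Map_E(\Omega(E),\pi)$. After
conjugation, $E\subseteq\GL_n(\cO_F)$. Choose $m\ge1$ so that $\pi$ is trivial
on the kernel $E_m$ of reduction modulo $p^m$, and put $\Gamma=E/E_m$.

Suppose $t,t'\in\Omega(E)$ have the same image in $\Gamma$. Then $t't$ lies in
the pro-$p$ group $E_m$, so it has a square root $v$ in the closed subgroup
that it generates. Conjugation by $t$ inverts $t't$, hence also $v$. Therefore
$vtv^{-1}=v^2t=t'$.

It follows that every equivariant map $\Omega(E)\to\pi$ factors through the
image of $\Omega(E)$ in $\Omega(\Gamma)$. Extension by zero embeds
$\Map_E(\Omega(E),\pi)$ in $\Map_\Gamma(\Omega(\Gamma),\pi)$, and
Proposition~\ref{prop:finite} applies.
\end{proof}

\subsection{Compact-mod-center subgroups}

With the constants of Lemma~\ref{lem:constants}, put
\[
  C_0=2^{r+1}c_r^{\,r}\,b(n_r).
\]

\begin{corollary}\label{cor:K}
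Let $K\subseteq G$ be a compact-mod-center subgroup normalized by
$t_0\in\Omega(G\theta)$, and $\pi$ a finite-dimensional irreducible
representation of $K$. Then
\[
  \sum_{t\in[\Omega(Kt_0)/K]}\dim\pi^{K^1\cap G^t}\le C_0 .
\]
\end{corollary}

\begin{proof}
The group $\Lambda=K/K^1$ is a lattice of rank at most $r$. Let $\Lambda^-$ be
the sublattice on which $t_0$ acts by $-1$. If $x\in K$ and $(xt_0)^2=1$, then
the image of $x$ lies in $\Lambda^-$. Conjugating $xt_0$ by an element with
image $\lambda\in\Lambda^-$ adds $2\lambda$ to the image of $x$. As
$[\Lambda^-:2\Lambda^-]\le2^r$, there are at most $2^r$ cosets $K^1t_i$, with
$t_i\in\Omega(Kt_0)$, that together meet every $K$-class in $\Omega(Kt_0)$.

Each $E_i=K^1\sqcup K^1t_i$ is a compact subgroup of $\widetilde G$, hence of
$\GL_{n_r}(F')$. By \eqref{eq:map} and Frobenius reciprocity, the classes
meeting $K^1t_i$ contribute at most
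\[
  \dim\Map_{K^1}(\Omega(E_i),\pi)
  =\dim\Map_{E_i}\big(\Omega(E_i),\Ind_{K^1}^{E_i}(\pi|_{K^1})\big).
\]
By Lemma~\ref{lem:constants}, $K/ZK^1$ is a quotient of $\Lambda/c_r\Lambda$.
Since $Z$ acts by scalars, $\pi|_{K^1}$ has length at most $c_r^{\,r}$. The
induced representation then has length at most $2c_r^{\,r}$. Now apply
Theorem~\ref{C} to each of its irreducible summands.
\end{proof}

\subsection{$(P,H)$ double cosets}

\begin{corollary}\label{cor:PH}
Every standard parabolic subgroup $P$ satisfies $|P\backslash G/H|\le w_rC_0$.
\end{corollary}

\begin{proof}
By \eqref{eq:HW}, each $P$-class in $X$ contains an element that normalizes
$S$. The elements of $G\theta$ that normalize $S$ form at most $w_r$ cosets of
$M_0$. Suppose such a coset contains an involution $t_0$. Apply
Corollary~\ref{cor:K} to the reductive group $M_0$ with the involution $t_0$,
taking $K=M_0$ and $\pi$ trivial. It shows that $\Omega(M_0t_0)$ consists of at
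most $C_0$ classes under $M_0\subseteq P$.
\end{proof}

\section{Proof of Main Results}\label{s:main}

\subsection{Bounds over local fields}

\begin{theorem}\label{thm:local}
Let $r$ be a positive integer and put $C(r)=w_rC_0^2+1$. For any
\begin{itemize}
\item $p$-adic field $F$ with $p>r+1$;
\item connected reductive $F$-group $\mathbf G$ of absolute rank at most $r$;
\item rational involution $\theta$ of $\mathbf G$, with fixed group
  $H\subseteq G=\mathbf G(F)$;
\item unramified character $\chi$ of $H$;
\item irreducible smooth representation $\rho$ of $G$;
\end{itemize}
one has
\[
  \dim\Hom_G\big(\rho,C^\infty(G/H,\chi)\big)<C(r).
\]
\end{theorem}

\begin{proof}
The left side equals $\dim\Hom_H(\rho,\chi)$.

\textbf{Step 1: Supercuspidal representations.}
If $\rho$ is supercuspidal, Proposition~\ref{prop:cusp} and
Corollary~\ref{cor:K} give $\dim\Hom_H(\rho,\chi)\le C_0$.

\textbf{Step 2: The general case.}
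Apply Jacquet's subrepresentation theorem to the contragredient of $\rho$. It
shows that $\rho$ is a quotient of $i_P^G\sigma$, for a standard parabolic
subgroup $P=MU$ and an irreducible supercuspidal representation $\sigma$ of
$M$. By Proposition~\ref{prop:parabolic},
\[
  \dim\Hom_H(\rho,\chi)\le\dim\Hom_H(i_P^G\sigma,\chi)
  \le\sum_{t\in\cW}\dim\Hom_{M^t}(\sigma,\chi'_t).
\]
There are at most $w_rC_0$ terms, by Corollary~\ref{cor:PH}. Each is at most
$C_0$, by Step~1 applied to $M$, which has the same absolute rank as $G$.
\end{proof}

\subsection{Global bounds}

\begin{theorem}\label{thm:global}
Let $r$ be a positive integer. For any
\begin{itemize}
\item number field $k$ and finite place $v$ of residue characteristic greater
  than $r+1$;
\item connected reductive $k$-group $\mathbf G$ of absolute rank at most $r$,
  with a rational involution $\theta$;
\item irreducible smooth representation $\rho$ of $\mathbf G(k_v)$;
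\end{itemize}
one has
\[
  \dim\Hom_{\mathbf G(k_v)}
  \Big(\rho,C^\infty\big(\mathbf G(k_v)/\mathbf G(k_v)^\theta\big)\Big)<C(r).
\]
\end{theorem}

\begin{proof}
Base change preserves the absolute rank, so this is Theorem~\ref{thm:local}
with $F=k_v$ and $\chi=1$.
\end{proof}

\end{document}
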